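# Exact skyrmion ground states and a skyrmion phase in quantum Heisenberg ferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact ground states of the two-dimensional spin-1/2 XXZ ferromagnet with Dzyaloshinskii–Moriya interaction (DMI) along a line in parameter space that contains every DMI strength. With suitable edge fields, the ground space on $N$ sites has dimension $N+1$. It is spanned by Bloch- or Néel-type skyrmions, which attain a topological charge of exactly one already on a $4\times4$ lattice. We then prove an operator inequality between the Hamiltonian and the scalar chirality. It implies that, in an open region of parameters reaching the saturation field, every ground state has a positive chirality density in the thermodynamic limit, with no edge fields. It also implies a jump of the magnetization and the chirality on finite lattices in a polarized environment. All derivations are analytical.

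---

Magnetic skyrmions a few lattice constants wide have been proposed as qubits [1]. At this size the spins cannot be assumed classical, so one must ask whether the ground state of a quantum spin Hamiltonian contains skyrmions at all. The question is also a natural test for quantum algorithms, whose output needs exact reference states on lattices too large to diagonalize.

A skyrmion in a unit vector field $\vec m(x,y)$ is identified by a nonzero integer value of

$$
Q=\frac1{4\pi}\int \vec m\cdot(\partial_x\vec m\times\partial_y\vec m)\,dx\,dy. \tag{1}
$$

In the classical continuum theory with DMI, Bogomolny inequalities bound the energy in terms of $Q$ [2–5]. For a matched field and anisotropy the Belavin–Polyakov profile [6] is an exact solution [3,4], and its energy changes sign at a known coupling [7]. These classical results guide our construction.

For quantum spins the evidence is mostly numerical. It comes from exact diagonalization [8,9] and from matrix product states [10], with product states serving as approximations to be dressed by fluctuations [11]. Komelj *et al.* [12] applied the variational quantum eigensolver (VQE) to 16 and 25 spins and reported a field-driven jump into a skyrmion-like pattern of non-integer charge. The strongest rigorous result we know for this class of models is a computer-assisted certificate of an integer charge for seven spins [13]. Exactly degenerate quantum skyrmions are known in a different model, motivated by quantum Hall ferromagnets [14]. Here we obtain exact skyrmion ground states at arbitrary size, and we prove that a phase with extensive chirality exists in the thermodynamic limit.

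We study the Hamiltonian of Ref. [12] on the square lattice,

$$
H=\sum_{\langle ij\rangle}\Big[J_\parallel(\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y)+J_\perp\sigma_i^z\sigma_j^z+\vec D_{ij}\cdot(\vec\sigma_i\times\vec\sigma_j)\Big]+B_z\sum_i\sigma_i^z, \tag{2}
$$

with $J_\parallel=-1$ and unit lattice spacing. The vector $\vec D_{ij}$ has length $D>0$ and points along the bond vector $\vec R_{ij}$ rotated in the plane by $\gamma-\pi/2$. Thus $\gamma=\pi/2$ gives $\vec D_{ij}\parallel\vec R_{ij}$ and $\gamma=0$ gives $\vec D_{ij}\perp\vec R_{ij}$. All values of $\gamma$ are related by a global spin rotation about $\hat z$. Define

$$
u=2(1+J_\perp),\qquad \mu=2B_z-4u,\qquad s=D^2-u,\qquad n_i=\tfrac12(1+\sigma_i^z),\qquad N_\uparrow=\sum_i n_i ,
$$

so that $u>0$ means easy-plane anisotropy. Up to a constant and edge terms, Eq. (2) is

$$
H=\sum_{\langle ij\rangle}h_{ij}+\mu N_\uparrow,\qquad
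h_{ij}=1-\vec\sigma_i\cdot\vec\sigma_j+2u\,n_in_j+\vec D_{ij}\cdot\big[(\vec\sigma_i+\hat z)\times(\vec\sigma_j+\hat z)\big]. \tag{3}
$$

The polarized state $|F\rangle=|\!\downarrow\cdots\downarrow\rangle$ is annihilated by every term of Eq. (3).

We use three boundary conditions. An *open* boundary means Eq. (2) as it stands. A *compensated* boundary means Eq. (3) summed over internal bonds, which adds to Eq. (2) the edge field $-\frac u2\sigma_i^z-(\hat z\times\vec D_{ij})\cdot\vec\sigma_i$ for each missing neighbor $j$ of a site $i$. A *polarized* boundary means Eq. (3) on the whole plane with all exterior spins fixed to $|\!\downarrow\rangle$, as in Refs. [9,11,13].

Two standard lattice versions of Eq. (1) are needed. The first is the Berg–Lüscher charge [15] of the directions $\vec m_i$ of $\langle\vec\sigma_i\rangle$. Each plaquette is cut into two counterclockwise triangles, and

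$$
Q=\frac1{2\pi}\sum_{(ijk)}\operatorname{Arg}\big[1+\vec m_i\cdot\vec m_j+\vec m_j\cdot\vec m_k+\vec m_k\cdot\vec m_i+\mathrm i\,\vec m_i\cdot(\vec m_j\times\vec m_k)\big], \tag{4}
$$

with $\vec m=-\hat z$ outside the sample. This quantity cannot detect a delocalized skyrmion, whose magnetization is uniform. For that purpose Sotnikov *et al.* [8] proposed the scalar chirality,

$$
\hat Q=\frac1{16\pi}\sum_pX_p,\qquad X_p=\sum_{k=0}^3\vec\sigma_k\cdot(\vec\sigma_{k+1}\times\vec\sigma_{k+2}). \tag{5}
$$

Here $k$, taken modulo 4, runs counterclockwise around the plaquette $p$ from its lower left corner. For slowly varying product states $\langle\hat Q\rangle$ reduces to Eq. (1).

Our method rests on a factorization of the bond term. Let $\xi_i=x_i+\mathrm iy_i$, $e_{ij}=\xi_j-\xi_i$ and $\sigma^+=|\!\uparrow\rangle\langle\downarrow\!|$. The last term of $h_{ij}$ equals $-2De^{-\mathrm i\gamma}\bar e_{ij}(n_i\sigma_j^+-n_j\sigma_i^+)+\text{h.c.}$, and $1-\vec\sigma_i\cdot\vec\sigma_j$ is four times the singlet projector. Hence

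$$
h_{ij}=2|\phi_{ij}\rangle\langle\phi_{ij}|-2s\,n_in_j,\qquad
|\phi_{ij}\rangle=|\!\uparrow\downarrow\rangle-|\!\downarrow\uparrow\rangle-De^{-\mathrm i\gamma}\bar e_{ij}|\!\uparrow\uparrow\rangle. \tag{6}
$$

For $s=\mu=0$, that is, for

$$
J_\perp=-1+D^2/2,\qquad B_z=2D^2, \tag{7}
$$

the Hamiltonian is a sum of positive operators. This gives the first result.

**(I)** *Assume Eq. (7) on a rectangle of $N$ sites with a compensated boundary. The ground space has energy zero and dimension $N+1$. It is spanned by*

$$
|\psi_\zeta\rangle=\bigotimes_i\big(|\!\uparrow\rangle+\alpha_i|\!\downarrow\rangle\big),\qquad \alpha_i=De^{\mathrm i\gamma}(\xi_i-\zeta),\qquad \zeta\in\mathbb C, \tag{8}
$$

*whose magnetization is*

$$
m_i^x+\mathrm im_i^y=\frac{2\alpha_i}{1+|\alpha_i|^2},\qquad m_i^z=\frac{1-|\alpha_i|^2}{1+|\alpha_i|^2}. \tag{9}
$$

*A pinning term $\kappa(1-\vec m_k\cdot\vec\sigma_k)$ on any one site $k$, with any $\kappa>0$, makes $\psi_\zeta$ the unique ground state. If $\zeta$ is strictly inside the rectangle, and either $D^2<2$ or $\zeta$ is a lattice site, then $Q=1$.*

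To prove it, let $G=\bigotimes_iG_i$ be the invertible map with $G_i|\!\uparrow\rangle=|\!\uparrow\rangle+De^{\mathrm i\gamma}\xi_i|\!\downarrow\rangle$ and $G_i|\!\downarrow\rangle=|\!\downarrow\rangle$. Evaluation on the four basis states gives

$$
\langle\phi_{ij}|\,G_i\otimes G_j=\langle\uparrow\downarrow\!|-\langle\downarrow\uparrow\!| .
$$

So $G\Phi$ has zero energy exactly when $\Phi$ is symmetric under every nearest-neighbor transposition, and hence under all permutations. The symmetric subspace has dimension $N+1$ and is spanned by the vectors $(|\!\uparrow\rangle+\beta|\!\downarrow\rangle)^{\otimes N}$. Their images are the states (8), with $\beta=-De^{\mathrm i\gamma}\zeta$. The pinning term is nonnegative and annihilates $G\Phi$ exactly when spin $k$ of $\Phi$ is in the state $|\!\uparrow\rangle+\beta|\!\downarrow\rangle$. By symmetry all spins of $\Phi$ are then in that state, which proves uniqueness.

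For the charge, the bracket in Eq. (4) is a positive multiple of

$$
P=(1+\bar\alpha_i\alpha_j)(1+\bar\alpha_j\alpha_k)(1+\bar\alpha_k\alpha_i).
$$

If the triangle $\alpha_i\alpha_j\alpha_k$ has area $A$, circumcenter $c$ and circumradius $R$, expansion gives $\operatorname{Im}P=2A(1+|c|^2-R^2)$. Writing $\xi_p$ for the plaquette center and $\xi_{ij}$ for the midpoint of a side of the triangle, we therefore have

$$
\operatorname{Im}P=D^2\Big[1+D^2\big(|\xi_p-\zeta|^2-\tfrac12\big)\Big],\qquad
\operatorname{Re}(1+\bar\alpha_i\alpha_j)=1+D^2\big(|\xi_{ij}-\zeta|^2-\tfrac14|\xi_i-\xi_j|^2\big).
$$

Both are positive under either hypothesis, and they remain so for all smaller $D>0$. The angles $\theta_{ij}=\operatorname{Arg}(1+\bar\alpha_i\alpha_j)$ are thus continuous in $D$. The sum $\theta_{ij}+\theta_{jk}+\theta_{ki}$ vanishes at $D=0$ and afterwards has a positive sine, so it stays in $(0,\pi)$ and equals $\operatorname{Arg}P$. Since $\theta_{ji}=-\theta_{ij}$, the interior triangles add up to $\sum\theta_{ij}$ over the counterclockwise boundary bonds.

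Each boundary bond also borders one triangle with a single exterior vertex. That triangle contributes $\operatorname{Arg}[(1+\bar\alpha_j\alpha_i)\bar\alpha_i\alpha_j]=\operatorname{Arg}(\bar\alpha_i\alpha_j)-\theta_{ij}$, because both angles on the right lie in $(0,\pi)$. The remaining triangles contribute zero. Hence $2\pi Q=\sum\operatorname{Arg}(\bar\alpha_i\alpha_j)$, which is $2\pi$ times the winding number of the boundary around $\zeta$. This proves (I).

The pattern (9) is a Belavin–Polyakov skyrmion with center $\zeta$, radius $1/D$ and helicity $\gamma$. It is of Bloch type for $\vec D_{ij}\parallel\vec R_{ij}$ and of Néel type for $\vec D_{ij}\perp\vec R_{ij}$. For the value $D=1$ of Ref. [12] it is exact at $J_\perp=-1/2$, $B_z=2$. When it is centered on a $4\times4$ lattice, the interior triangles carry $\frac2\pi(\arctan\frac12+2\arctan\frac38)\approx0.75$ of the charge and the edge triangles carry the rest. All ground states other than the $\psi_\zeta$ and $|F\rangle$ are entangled. The degeneracy, one state per site besides $|F\rangle$, is that of the Landau level expected from semiclassical skyrmion dynamics [16].

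Reduction to the symmetric subspace is familiar from XXZ domain walls [17] and quantum 2-SAT [18], and other product eigenstates of XXZ models with DMI are described in Ref. [19]. The new point is that the in-plane DMI makes $\alpha_i$ linear in position, which produces a winding. The description of the ground space holds on any connected planar lattice with unit bonds, for instance the triangular one with $B_z=3D^2$. It also holds for spin $S$, with $\vec\sigma$ replaced by $\vec S/S$ and degeneracy $2SN+1$. To see this, write each spin as $2S$ symmetrized qubits at the same position, so that each bond term is an average of terms (6).

We now leave the line (7). For $s>0$, Eq. (6) shows that a skyrmion has lower energy than $|F\rangle$ at $\mu=0$. This does not identify the ground state, since a spiral or a strongly entangled state might be lower still. The second result constrains all competitors at once.

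**(II)** *Let*

$$
0<u<D^2\le u+\frac{u}{1+2u},\qquad t=\frac{s(1+u)}{u}. \tag{10}
$$

*For a polarized or periodic boundary, any lattice size and any field, the Hamiltonian (3) satisfies*

$$
H\ \ge\ \mu N_\uparrow-4\pi t\,\hat Q. \tag{11}
$$

This is a quantum lattice counterpart of the Bogomolny bound. As $D\to0$ at fixed $D^2/u$, the coefficient $-4\pi t$ tends to the exact classical skyrmion energy $4\pi(1-D^2/u)$ of Ref. [7].

The proof is a cluster bound of Anderson's type [20], with an added circulating current that cancels between plaquettes. Put $\eta=s/u$. Then $D^2=u(1+\eta)$ and $t=s+\eta$, and the upper limit in (10) reads $2s+\eta\le1$. In particular $\eta<1$ and $t<1$. Let $j_{ab}=(\vec\sigma_a\times\vec\sigma_b)^z=2\mathrm i(\sigma_a^+\sigma_b^--\sigma_b^+\sigma_a^-)$, and define

$$
M_p=\frac12\sum_kh_{k,k+1}+\frac t4X_p+\frac s2I_p,\qquad I_p=\sum_kj_{k,k+1}. \tag{12}
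$$

Every bond belongs to two plaquettes, with opposite orientations, so $\sum_pM_p=\sum h_{ij}+4\pi t\hat Q$. It suffices to show $M_p\ge0$.

Rotating the spins about $\hat z$, we may take $\gamma=\pi$. With $T_{ab}$ the swap of two spins,

$$
\frac12\sum_kh_{k,k+1}=K+u\sum_kn_kn_{k+1}+W+W^\dagger,
$$

$$
K=\sum_k(1-T_{k,k+1}),\qquad W=D\sum_k\mathrm i^{-k}\big(n_k\sigma^+_{k+1}-n_{k+1}\sigma^+_k\big),
$$

$$
X_p=\sum_k\big[(\sigma^z_{k+2}+\sigma^z_{k+3})\,j_{k,k+1}+\sigma^z_{k+1}\,j_{k+2,k}\big].
$$

The all-down state is annihilated by $M_p$. Label configurations by their sets of up spins. An orthonormal basis of the other 15 states consists of the all-up state $|4\rangle$ and

$$
|1_q\rangle=\tfrac12\sum_k\mathrm i^{qk}|\{k\}\rangle,\qquad
|2_q\rangle=\tfrac12\sum_k\mathrm i^{qk}|\{k,k+1\}\rangle,\qquad
|3_q\rangle=\tfrac12\sum_k\mathrm i^{qk}|\{k-1,k,k+1\}\rangle
$$

for $q=0,\pm1,2$, together with $|2'_q\rangle=(|\{0,2\}\rangle+\mathrm i^q|\{1,3\}\rangle)/\sqrt2$ for $q=0,2$. With $\vartheta=\pi q/2$, the diagonal elements and the action of $W$ are:

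| state | $K$ | $\sum n_kn_{k+1}$ | $X_p$ | $I_p$ | image under $W/D$ |
|---|---|---|---|---|---|
| $1_q$ | $2-2\cos\vartheta$ | 0 | $8\sin\vartheta$ | $-4\sin\vartheta$ | $(1-\mathrm i^q)\,\vert2_{q-1}\rangle$ |
| $2_q$ | 2 | 1 | $8\sin\vartheta$ | 0 | $-\mathrm i(1+\mathrm i^{1-q})\,\vert3_{q-1}\rangle$ |
| $2'_q$ | 4 | 0 | 0 | 0 | $\sqrt2(1+\mathrm i)\,\mathrm i^{1-q}\,\vert3_{q-1}\rangle$ |
| $3_q$ | $2-2\cos\vartheta$ | 2 | $8\sin\vartheta$ | $4\sin\vartheta$ | $2(1-\mathrm i)\,\delta_{q,1}\,\vert4\rangle$ |
| $4$ | 0 | 4 | 0 | 0 | 0 |

The only other nonzero elements are $\langle2'_0|K|2_0\rangle=-2\sqrt2$, $\langle2'_2|I_p|2_2\rangle=-4\sqrt2\,\mathrm i$ and their conjugates. So $M_p$ splits into four blocks. We test them by Schur complements, which preserve positive semidefiniteness in both directions when the eliminated part is positive definite.

The block $(1_0,2_{-1},3_2)$ is diagonal, with the nonnegative entries $0$, $2+u-2t$ and $4+2u$.

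The block $(1_2,2_1,3_0)$ is tridiagonal, with diagonal $(4,\,2+u+2t,\,2u)$ and both couplings of modulus $2D$. Eliminating the outer states leaves $2+u+2t-D^2-2D^2/u=s>0$.

With $\omega=(1+\mathrm i)D$, the block $(1_1,2_0,2'_0,3_{-1})$ is

$$
\begin{pmatrix}
2+2\eta&\omega&0&0\\
\bar\omega&2+u&-2\sqrt2&\omega\\
0&-2\sqrt2&4&-\sqrt2\,\omega\\
0&\bar\omega&-\sqrt2\,\bar\omega&2+2u-2\eta-4s
\end{pmatrix}.
$$

Eliminating the first and third states leaves a diagonal matrix with entries $0$ and $2(1-\eta-2s)+u(1-\eta)>0$.

The last block, $(1_{-1},2_2,2'_2,3_1,4)$, is

$$
\begin{pmatrix}
2-2\eta&\bar\omega&0&0&0\\
\omega&2+u&2\sqrt2\,\mathrm is&-\bar\omega&0\\
0&-2\sqrt2\,\mathrm is&4&\sqrt2\,\omega&0\\
0&-\omega&\sqrt2\,\bar\omega&2+2u+2\eta+4s&2\omega\\
0&0&0&2\bar\omega&4u
\end{pmatrix}.
$$

Eliminating the first, third and fifth states, and using $\mathrm i\bar\omega=\omega$, leaves

$$
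\begin{pmatrix}
2-\dfrac{2s}{1-\eta}-2s^2&-(1-s)\bar\omega\\[2mm]
-(1-s)\omega&u(1+3\eta)
\end{pmatrix}.
$$

This matrix is positive semidefinite exactly when

$$
g(s)=1-\frac{s}{1-\eta}-s^2-\frac{1+\eta}{1+3\eta}(1-s)^2\ \ge0 .
$$

At fixed $\eta$ the function $g$ is concave. At the ends of the allowed interval,

$$
g(0)=\frac{2\eta}{1+3\eta}>0,\qquad g\Big(\frac{1-\eta}2\Big)=\frac{\eta(1-\eta)(1+2\eta)}{2(1+3\eta)}>0 .
$$

Hence $M_p\ge0$, which proves (II).

Inequality (11) converts an extensive energy gain into an extensive chirality, and the exact skyrmions supply that gain. Together they give the third result.

**(III)** *Assume (10) and let $\varepsilon=2\times10^{-5}s^2/D^2$. There is a saturation value $\mu_c\in[\varepsilon,4s]$ with the following properties. For $-\varepsilon<\mu<\mu_c$, any sequence of ground states on $L\times L$ lattices with open, periodic or polarized boundaries satisfies*

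$$
\liminf_{L\to\infty}\frac{\langle\hat Q\rangle}{L^2}>0 . \tag{13}
$$

*For $|\mu|<\varepsilon$ the left side is at least $(\varepsilon-|\mu|)/4\pi t$. For $\mu>\mu_c$, both $\langle\hat Q\rangle/L^2$ and $\langle N_\uparrow\rangle/L^2$ tend to zero.*

We first truncate the skyrmion $\psi_0$. Let $r_i=\max(|x_i|,|y_i|)$ and fix an integer $\ell\ge1$. Set $f_i=1$ for $r_i\le\ell$, $f_i=2-r_i/\ell$ for $\ell\le r_i\le2\ell$, and $f_i=0$ beyond. Take the normalized product state with $|\!\uparrow\rangle$ at the origin and $|\!\downarrow\rangle+w_i|\!\uparrow\rangle$ elsewhere, where $w_i=f_i/\alpha_i$.

Its overlap with $\phi_{ij}$ vanishes unless both ends of the bond have $\ell\le r\le2\ell$. There are $24\ell^2+12\ell\le36\ell^2$ such bonds, and on each of them the modulus of the overlap is at most

$$
\big|w_i-w_j-De^{\mathrm i\gamma}e_{ij}w_iw_j\big|
=\frac{|(f_i-f_j)\xi_i+e_{ij}f_i(1-f_j)|}{D|\xi_i\xi_j|}\le\frac{2}{D\ell^2}.
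$$

The first term of Eq. (6) therefore contributes at most $288/(D^2\ell^2)$ in total.

For the second term, $\langle n_i\rangle=1/(1+D^2|\xi_i|^2)$ when $r_i\le\ell$. We claim that $\sum\langle n_in_j\rangle\ge1/(3D^2)$ whenever $\ell\ge1/D$. If $D\ge1$, the four central bonds already give $4/(1+D^2)\ge2/D^2$. If $D<1$, let $k=\lfloor1/D\rfloor$. The square $r_i\le k$ has $\langle n_i\rangle\ge1/3$ and contains $4k(2k+1)\ge3(k+1)^2>3/D^2$ bonds, which proves the claim.

Now choose $\ell=\lceil30/\sqrt s\,\rceil$. Since $s<D^2$ and $s<1/2$, we have $1/D\le\ell\le31/\sqrt s$, and so

$$
\sum_{\langle ij\rangle}\langle h_{ij}\rangle\le\frac1{D^2}\Big(\frac{288}{\ell^2}-\frac{2s}3\Big)\le-\frac{s}{3D^2}.
$$

Copies of this state placed with period $4\ell$ are separated by lines of down spins, so their energies add. Each occupies an area of at most $16\cdot31^2/s$. The ground-state energy for a polarized boundary thus obeys

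$$
E_0\le-\big[\varepsilon-\max(\mu,0)\big]L^2+O(L). \tag{14}
$$

By Eq. (11), every ground state has

$$
4\pi t\langle\hat Q\rangle\ \ge\ \mu\langle N_\uparrow\rangle-E_0 . \tag{15}
$$

Since $0\le N_\uparrow\le L^2$, Eqs. (14) and (15) give the stated bound for $|\mu|<\varepsilon$.

Let $\mu_L$ be the smallest $\mu$ for which $H\ge0$ on the $L\times L$ lattice with a polarized boundary. It is nondecreasing in $L$, because a state can be extended by down spins. It is at most $4s$, because $h_{ij}\ge-s(n_i+n_j)$. Its limit $\mu_c$ is at least $\varepsilon$ by Eq. (14).

If $0\le\mu<\mu_c$, some finite square supports a state of negative energy. Tiling with separated copies of it gives $E_0\le-cL^2$ for some $c>0$ and large $L$, and Eq. (15) yields Eq. (13). If $\mu>\mu_c$, then $H\ge(\mu-\mu_c)N_\uparrow$, and the table gives $\pm X_p\le8\sum_kn_k$. Both densities then vanish.

Changing the boundary condition alters $H$ by a constant plus an operator of norm $O(L)$, and alters $\hat Q$ by an operator of norm $O(L)$. An open or periodic ground state therefore has energy at most $E_0+O(L)$ in the polarized Hamiltonian, and all the estimates hold up to $O(L)$. This proves (III). Equation (13) also holds at sufficiently low temperature $T>0$, since the Gibbs energy exceeds $E_0$ by at most $k_BTL^2\ln2$.

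The window (10) is nonempty for every DMI strength and for every easy-plane anisotropy. For $D=1$ it is $-1+2^{-3/2}\le J_\perp<-1/2$, and for $J_\perp=1/2$ it is $3<D^2\le24/7$. Its edge $D^2=u$ is sharp: for $D^2\le u$ and $\mu\ge0$, Eq. (6) shows that $|F\rangle$ is a ground state. The classical threshold of Ref. [7] thus receives neither lattice nor quantum corrections.

A discontinuity of the kind reported in Ref. [12] follows as well. Assume (10), take a polarized boundary, and let $L$ be large enough that $\mu_L>0$. For $\mu>\mu_L$ the unique ground state is $|F\rangle$. For $\mu<\mu_L$ every ground state has negative energy and is orthogonal to the eigenstate $|F\rangle$, so $\langle N_\uparrow\rangle\ge1$. By Eq. (15), the total magnetization $m_z=\sum_i\langle\sigma_i^z\rangle$ and the chirality jump together at $B_z=2u+\mu_L/2$:

$$
\Delta m_z\ge2,\qquad \Delta\langle\hat Q\rangle\ge\frac{\mu_L}{8\pi t}\,\Delta m_z . \tag{16}
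$$

The energy has only a kink there. For any boundary condition the ground-state energy is concave in $B_z$, and hence continuous. The jump in the energy itself reported in Ref. [12] therefore cannot be a property of the exact ground state.

The truncated skyrmion also shows that the edge fields in (I) are unnecessary in a large sample. Assume Eq. (7), take a polarized boundary, and pin the central spin with $\kappa(1-\sigma_0^z)$. Choosing $\ell\propto L$ gives $E_0=O(L^{-2})$. All terms of the Hamiltonian are nonnegative, and by (I) those inside a fixed square around the origin have the unique ground state $\psi_0$, with a gap independent of $L$. The reduced ground state on that square therefore converges to the exact skyrmion as $L\to\infty$.

These results have limits. The integer charge is established for the solvable parameters (7). Away from them, "skyrmion phase" refers to the chirality criterion of Ref. [8], and we do not decide whether the phase is a crystal or a liquid. The constant $\varepsilon$ is not optimized. The window (10) contains neither isotropic exchange nor the particular pairs $D=1$, $J_\perp=1/4$ or $1/2$ simulated in Ref. [12].

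In summary, the spin-1/2 XXZ ferromagnet with DMI has exact skyrmion ground states of unit charge, and next to them a phase whose chirality density survives the thermodynamic limit. Both results can be used in quantum computations. The states (8) are prepared by one layer of single-qubit rotations and provide exact benchmarks for any number of qubits. Inequality (11) holds in every state, pure or mixed. Within its range and for $\mu\ge0$, any VQE output with an energy below that of the polarized state is therefore certified to have positive chirality, whether or not the optimization has converged.

---

[1] C. Psaroudaki and C. Panagopoulos, Phys. Rev. Lett. **127**, 067201 (2021).

[2] C. Melcher, Proc. R. Soc. A **470**, 20140394 (2014).

[3] L. Döring and C. Melcher, Calc. Var. **56**, 60 (2017).

[4] B. Barton-Singer, C. Ross, and B. J. Schroers, Commun. Math. Phys. **375**, 2259 (2020).

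[5] S. Ibrahim, T. Miura, C. Román, and I. Shimizu, arXiv:2512.24598.

[6] A. A. Belavin and A. M. Polyakov, JETP Lett. **22**, 245 (1975).

[7] C. Ross, N. Sakai, and M. Nitta, arXiv:2003.07147.

[8] O. M. Sotnikov, V. V. Mazurenko, J. Colbois, F. Mila, M. I. Katsnelson, and E. A. Stepanov, Phys. Rev. B **103**, L060404 (2021).

[9] P. Siegl, E. Y. Vedmedenko, M. Stier, M. Thorwart, and T. Posske, Phys. Rev. Research **4**, 023111 (2022).

[10] A. Haller, S. Groenendijk, A. Habibi, A. Michels, and T. L. Schmidt, Phys. Rev. Research **4**, 043113 (2022).

[11] A. Haller, S. A. Díaz, W. Belzig, and T. L. Schmidt, Phys. Rev. Lett. **133**, 216702 (2024).

[12] M. Komelj, V. Sršan, K. Žužek, and S. Šturm, arXiv:2505.19808.

[13] R. Sánchez Galán and R. Wieser, arXiv:2609.14172.

[14] B. Douçot, D. L. Kovrizhin, and R. Moessner, arXiv:1601.04645.

[15] B. Berg and M. Lüscher, Nucl. Phys. B **190**, 412 (1981).

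[16] R. Takashima, H. Ishizuka, and L. Balents, Phys. Rev. B **94**, 134415 (2016).

[17] F. C. Alcaraz, S. R. Salinas, and W. F. Wreszinski, Phys. Rev. Lett. **75**, 930 (1995).

[18] S. Bravyi, arXiv:quant-ph/0602108.

[19] F. Gerken, I. Runkel, C. Schweigert, and T. Posske, arXiv:2310.13158.

[20] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).
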